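\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bone}{\mathbf{1}}

\title[The Bollob\'as--Nikiforov inequality for regular graphs]{On the Bollob\'as--Nikiforov inequality for regular graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a non-complete regular graph with $m$ edges, clique number $\omega$, and largest adjacency eigenvalues $\mu_1 \geq \mu_2$. Zhang proved that $\mu_1^2+\mu_2^2 \leq \frac{2(\omega-1)}{\omega}m$ and found all cases of equality. We give a short, self-contained proof that consists of a greedy argument inside one neighborhood and one use of Jensen's inequality. It yields the sharper bound
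$$\mu_1^2+\mu_1\mu_2 \leq (\omega-1)(2m-\mu_1^2-\mu_2^2),$$
from which the cases of equality follow quickly.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices, $m$ edges and clique number $\omega$, and let $\mu_1 \geq \mu_2 \geq \cdots \geq \mu_n$ be the eigenvalues of its adjacency matrix $A_G$. Tur\'an's theorem gives $2m \leq \frac{\omega-1}{\omega}n^2$. Since $\mu_1 \geq 2m/n$, this is contained in the bound
$$\mu_1^2 \leq \frac{2(\omega-1)}{\omega}m,$$
which Nikiforov \cite{N02} proved in 2002. Five years later, Bollob\'as and Nikiforov \cite{BN07} proposed that the same bound has room for a second eigenvalue.

\begin{conjecture}\label{conj:BN}
Every graph that is not complete satisfies
\begin{equation}\label{eq:BN}
\mu_1^2+\mu_2^2 \leq \frac{2(\omega-1)}{\omega}m.
\end{equation}
\end{conjecture}

Zhang \cite{Z24} settled the regular case, and the purpose of this note is to give a simpler proof of that result.

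\begin{theorem}[Zhang]\label{thm:main}
Inequality \eqref{eq:BN} holds for every regular graph $G$ that is not complete. Such a graph attains equality exactly when either $\omega \mid n$ and $G$ is the Tur\'an graph $T(n,\omega)$, or $2\omega \mid n$ and $G = T(n/2,\omega) \sqcup T(n/2,\omega)$.
\end{theorem}

For the same graphs, our argument gives
\begin{equation}\label{eq:sharp}
\mu_1^2+\mu_1\mu_2 \leq (\omega-1)(2m-\mu_1^2-\mu_2^2).
\end{equation}
Replacing $\mu_1\mu_2$ by $\mu_2^2$ turns this into \eqref{eq:BN}, so it is strictly stronger whenever $0<\mu_2<\mu_1$.

We first review the earlier work. Conjecture~\ref{conj:BN} was proved for weakly perfect graphs by Ando and Lin \cite{AL15}, and for triangle-free graphs by Lin, Ning and Wu \cite{LNW21}. Zhang's proof of Theorem~\ref{thm:main} applies the Motzkin--Straus inequality \cite{MS65} to the entrywise squares of two combinations of eigenvectors, and compares the outcome with an estimate from the Ando--Lin matrix decomposition. Coutinho, Spier and Zhang \cite{CSZ24} later gave a shorter proof of the regular case, as part of an approach to the conjecture through the completely positive form of the Motzkin--Straus inequality. (I know that proof only from the authors' summary and the framework preceding it, and have not compared the details.)

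In 2026, Coutinho, Liu, Spier, Tang and Zhang \cite{CLSTZ26} proved the whole conjecture, using a theorem on the complete positivity of matrices built from vectors in a half-plane. Building on their work, Zhang and Yuan \cite{ZY26} determined all cases of equality.

The proof below needs no matrix decomposition, no complete positivity and no appeal to the Motzkin--Straus inequality. We weight the vertices by the all-one vector plus a second eigenvector, and look only at the neighbors of a heaviest vertex. On this set the clique number drops by one, and the eigenvalue equation gives the average weight exactly. The Caro--Wei argument and Jensen's inequality then give \eqref{eq:sharp}.

The ingredients are old, and the contribution here is their combination. Wilf \cite{W86} already perturbed the all-one vector by an eigenvector of a regular graph, in order to apply the Motzkin--Straus inequality; see also \cite{N09}. Passing to the neighborhood of a largest eigenvector entry is a standard step for the Perron vector. Liu, Tang and Zhang \cite{LTZ26} recently used a random form of the Caro--Wei argument to prove a different spectral Tur\'an theorem.

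We use the following notation.
\begin{itemize}
\item $N(i)$ is the set of neighbors of the vertex $i$. In particular, $i \notin N(i)$.
\item $\omega(S)$ is the size of a largest clique contained in $S \subseteq V$.
\item $\bone$ is the all-one vector, and $\bx(i)$ is the entry of a vector $\bx$ at the vertex $i$.
\end{itemize}

\section{Recap of the Caro--Wei Argument}

Our one combinatorial tool is the bound of Caro \cite{C79} and Wei \cite{W81}, written for cliques and with vertex weights (see \cite{STY03} for related weighted bounds). The usual greedy proof applies without change.

\begin{lemma}\label{lem:CW}
Give each vertex $i$ of a graph a weight $\bx(i) \geq 0$, and suppose that $w(i)=\sum_{j \notin N(i)} \bx(j)$ is positive for all $i$. Then every $S \subseteq V$ satisfies
$$\sum_{i \in S} \frac{\bx(i)}{w(i)} \leq \omega(S).$$
\end{lemma}

\begin{proof}
We induct on $|S|$, the empty set being trivial. Choose $j \in S$ with $w(j)$ smallest. The vertices of $S \setminus N(j)$ have total weight at most $w(j)$, so they contribute at most $1$ to the sum. By induction, the other vertices contribute at most $\omega(S \cap N(j)) \leq \omega(S)-1$.
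\end{proof}

\section{Proof of the inequality for regular graphs}

Let $G$ be $d$-regular and not complete, so that $2m=nd$ and $\mu_1=d$, with eigenvector $\bone$. If $d=0$, then $G=T(n,1)$ and both sides of \eqref{eq:BN} and \eqref{eq:sharp} vanish. From now on we assume $d \geq 1$ and write $\mu=\mu_2 \leq d$. We have $\mu \geq 0$, because the difference $\by$ of the indicator vectors of two non-adjacent vertices satisfies $\by \perp \bone$ and $\by^T A_G \by=0$.

Take an eigenvector $\bv \perp \bone$ for $\mu$, and divide it by an entry of largest absolute value. Then all its entries lie in $[-1,1]$, and $\bv(u)=1$ for some vertex $u$. The weights $\bx=\bone+\bv$ are non-negative and sum to $n$. The neighbors of a vertex $i$ have total weight $d+\mu\bv(i)$, so
$$w(i)=n-d-\mu\bv(i).$$
In particular $n-d-\mu=w(u) \geq \bx(u)>0$. Hence the function
$$f(t)=\frac{1+t}{n-d-\mu t}$$
has a positive denominator on $[-1,1]$. It is convex there, since $f'(t)=\frac{n-d+\mu}{(n-d-\mu t)^2}$ is non-decreasing.

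The $d$ neighbors of $u$ contain no clique of size $\omega$, and the average of $\bv$ over them is $\mu\bv(u)/d=\mu/d$. So Lemma~\ref{lem:CW} with $S=N(u)$, followed by Jensen's inequality, gives
$$\omega-1 \;\geq \sum_{i \in N(u)} f(\bv(i)) \;\geq\; d\,f\Big(\frac{\mu}{d}\Big) \;=\; \frac{d^2+d\mu}{nd-d^2-\mu^2}.$$
This is \eqref{eq:sharp}. As $d\mu \geq \mu^2$, we obtain $d^2+\mu^2 \leq (\omega-1)(2m-d^2-\mu^2)$, which is \eqref{eq:BN}. \qed

\section{The case of equality}

As in \cite{Z24}, we finish with Tur\'an's theorem. We need it only for regular graphs, and include the standard proof for completeness.

\begin{lemma}\label{lem:Turan}
If $H$ is a $d$-regular graph with $h$ vertices and no clique of size $\omega+1$, then $d \leq \frac{\omega-1}{\omega}h$. Equality forces $\omega \mid h$ and $H=T(h,\omega)$.
\end{lemma}

\begin{proof}
As $i$ runs over a maximal clique, the sets $V(H) \setminus N(i)$ cover $V(H)$, so $h \leq \omega(h-d)$. If equality holds, these sets are disjoint. Every edge lies in a maximal clique, so no vertex is non-adjacent to both ends of an edge. Thus non-adjacency is an equivalence relation, and its classes have size $h-d=h/\omega$.
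\end{proof}

Suppose that $G$ attains equality in \eqref{eq:BN}, that is, $d^2+\mu^2=\frac{\omega-1}{\omega}nd$. The last step of the previous section must then be tight, so $d\mu=\mu^2$. This leaves two possibilities.

\textbf{Case 1}: $\mu=0$. Then $d=\frac{\omega-1}{\omega}n$, and Lemma~\ref{lem:Turan} gives $\omega \mid n$ and $G=T(n,\omega)$.

\textbf{Case 2}: $\mu=d$. Then $d=\frac{\omega-1}{\omega}\cdot\frac{n}{2}$, and $G$ is disconnected because its eigenvalue $d$ is repeated. By Lemma~\ref{lem:Turan}, every component has at least $n/2$ vertices. So there are exactly two components, each with $n/2$ vertices. By the same lemma, $\omega \mid n/2$ and both are copies of $T(n/2,\omega)$.

Conversely, the first graph has $\mu_1=d=\frac{\omega-1}{\omega}n$, so $\mu_1^2$ alone equals the right side of \eqref{eq:BN}. The second has $\mu_1=\mu_2=d=\frac{\omega-1}{2\omega}n$. Both therefore attain equality, and Theorem~\ref{thm:main} is proved. \qed

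\section{Difficulties Beyond Regular Graphs}

Regularity makes $w(i)$ a function of $\bv(i)$ alone, and it lets one neighborhood determine $m$. Neither holds in general, and \eqref{eq:sharp} itself can fail. The path on four vertices has $\omega=2$, $m=3$ and $\mu_1,\mu_2=(\sqrt5\pm1)/2$, so it attains equality in \eqref{eq:BN} while $0<\mu_2<\mu_1$. Our argument therefore does not replace \cite{CLSTZ26} for irregular graphs.

\end{document}
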